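\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\begin{document}

\title{Simplicity of Lyapunov exponents for products of random operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study products of i.i.d.\ bounded operators on a separable Banach space, and their Lyapunov exponents above the essential growth rate. We extend to this setting the simplicity theorems of Furstenberg, Guivarc'h--Raugi and Goldsheid--Margulis. For a twisting semigroup, the multiplicity of the top exponent is the least rank of a nonzero operator in the Zariski closure. There is a necessary and sufficient condition for each further gap, and Zariski density makes all the exponents simple. If twisting is replaced by the classical strong irreducibility, the extension is false. As an application, the $k$-th smallest singular value of a random triangular matrix is $e^{-\gamma_kn+o(n)}$ with $\gamma_1>\gamma_2>\dots>0$, for every non-degenerate entry law with a second logarithmic moment.
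\end{abstract}

\section{Introduction}
Let $A_1,A_2,\dots$ be i.i.d.\ bounded operators on a real separable Banach space $B$, with
\begin{equation}\label{eq-mom}
\E\log^+\|A_1\|<\infty,
\end{equation}
and set $S_n=A_n\cdots A_1$. The multiplicative ergodic theorem \cite{Ru,GM,GQ} provides an essential growth rate $\kappa$, equal to $-\infty$ for compact operators, and Lyapunov exponents $\lambda_1\ge\lambda_2\ge\dots\ge\kappa$. Those larger than $\kappa$ have finite multiplicity. The theorem does not say which exponents coincide, nor how fast $S_nv$ grows for a prescribed vector $v$.

For invertible matrices, both questions are answered by the theory that began with Furstenberg \cite{F}. Under irreducibility, every fixed nonzero vector grows at rate $\lambda_1$ \cite{F,FK}. Guivarc'h and Raugi \cite{GR} proved that strong irreducibility and proximality give $\lambda_1>\lambda_2$. Goldsheid and Margulis \cite{GM} showed that these conditions can be checked on the Zariski closure, so that Zariski density gives a simple spectrum.

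The lack of such a theory in infinite dimensions is the obstacle met by Goldsheid and Zeitouni \cite{GZ}. They answered a question of Viswanath and Trefethen \cite{VT}, arising from random triangular matrices, by proving that the random infinite Fibonacci sequence $X_{n+1}=\sum_{i\le n}\pm X_{n-i}$ has a deterministic positive growth rate. Their argument relies on the arithmetic of Bernoulli sums. The other infinite-dimensional results known to us concern generic cocycles \cite{BC,D}, operators preserving a cone, or particular equations. For instance, \cite{HPRY,PR} prove finiteness of $\lambda_1$ and uniqueness of the projective stationary measure for linear equations driven by a stochastic fluid.

Our aim is to supply the general theory. Let $\Gamma$ be the semigroup generated by the support of $A_1$ in the strong operator topology. A \emph{$k$-minor} is a function of an operator $T$ of the form
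\[
D_{v,w}(T)=\det\big(w_j(Tv_i)\big)_{i,j\le k},
\]
where $v\in B^k$ and $w\in(B^*)^k$ are linearly independent tuples. A \emph{polynomial} is a polynomial function of finitely many $1$-minors. The \emph{Zariski closure} $Z$ is the set of bounded operators that annul every homogeneous polynomial vanishing on $\Gamma$. It contains the norm closure of $\R\Gamma$. If $Z$ contains all bounded operators, $\Gamma$ is \emph{Zariski dense}.

\begin{dfn}
$\Gamma$ is \emph{$k$-twisting} if, for all independent tuples $v\in B^k$ and $w^1,\dots,w^q\in(B^*)^k$, some $T\in\Gamma$ has $D_{v,w^i}(T)\ne0$ for every $i\le q$.

$\Gamma$ is \emph{$k$-proximal} if there is an operator of rank $k$ that annuls every homogeneous polynomial in the $k$-minors vanishing on $\Gamma$.
\end{dfn}

The twisting condition is that of Avila and Viana \cite{AV1}. For invertible matrices, $1$-twisting is equivalent to strong irreducibility. For $k$-proximality it suffices that $Z$ contain an operator of rank $k$, or an operator with $k$ eigenvalues that exceed in modulus the rest of its spectrum; see \eqref{eq-power}. Both properties depend only on $Z$. Our main results are as follows.

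\begin{theorem}\label{thm-1}
Suppose that $\lambda_1>\kappa$ and that $\Gamma$ is $1$-twisting. Then the multiplicity of $\lambda_1$ equals the least rank of a nonzero operator in $Z$. It also equals the least rank of a nonzero operator in the norm closure of $\R\Gamma$.
\end{theorem}

\begin{theorem}\label{thm-2}
Suppose that $\lambda_k>\kappa$ and that $\Gamma$ is $k$-twisting. Then $\lambda_k>\lambda_{k+1}$ if and only if $\Gamma$ is $k$-proximal.
\end{theorem}

\begin{corollary}\label{cor-dense}
If $\Gamma$ is Zariski dense, every exponent larger than $\kappa$ is simple.
\end{corollary}

\begin{remark}
The operators need not be injective, their law may be discrete, and \eqref{eq-mom} is the only moment assumption. The restriction to exponents above $\kappa$ is needed: orthogonal operators on $\ell_2$ can generate a Zariski dense semigroup, since their finite compressions fill a ball. Twisting cannot be replaced by the classical requirement that no finite union of proper nonzero closed subspaces be invariant. The Appendix gives a counterexample with six operators.
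\end{remark}

The next theorem treats prescribed initial conditions. A law $\nu$ on the lines of $B$ is \emph{stationary} if, for $\ell\sim\nu$ independent of $A_1$, the image $A_1\ell$ is a.s.\ a line and has law $\nu$.

\begin{theorem}\label{thm-init}
Suppose that $\lambda_1>\kappa$ and that $\Gamma$ has no proper nonzero closed invariant subspace. Fix $v\ne0$.
\begin{itemize}
\item[(a)] Almost surely, either $n^{-1}\log\|S_nv\|\to\lambda_1$, or no subsequence of $S_nv/\|S_nv\|$ has a nonzero weak limit. (Here $0/0=0$.)
\item[(b)] If $\P(w(S_nv)=0)\in\{0,1\}$ for all $n$ and all $w\in B^*$, the first alternative holds a.s.
\item[(c)] If $\lambda_1>\lambda_2$, there is exactly one stationary law.
\end{itemize}
\end{theorem}

We give two applications. The first returns to the matrices of \cite{VT}, where the growth rate of the condition number was computed for Gaussian entries. Let $L_n$ be the upper left $n\times n$ corner of an infinite lower triangular matrix with independent entries. The entries below the diagonal are distributed as $\epsilon$, and those on the diagonal as $\delta$, which may be constant.

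\begin{theorem}\label{thm-tri}
Suppose that $\epsilon$ is not a.s.\ constant, $\E\log^2(1+|\epsilon|)<\infty$ and $\E\big|\log|\delta|\big|<\infty$. There are constants $\gamma_1>\gamma_2>\dots>0$ such that a.s., for each $k$, the $k$-th smallest singular value of $L_n$ is $e^{-\gamma_kn+o(n)}$. The condition number of $L_n$ is $e^{\gamma_1n+o(n)}$.
\end{theorem}

For random signs, $\gamma_1$ is the constant of \cite{GZ}. The second application is a Fibonacci equation in continuous time, with only one random number per step:
\begin{equation}\label{eq-delay}
x'(t)=\xi_n\,x(t-1),\qquad n-1<t<n.
\end{equation}
For a constant nonzero coefficient, all but at most two of its exponents are double.

\begin{theorem}\label{thm-delay}
Let the $\xi_n$ be i.i.d.\ with a bounded, compactly supported density. Then all Lyapunov exponents of \eqref{eq-delay} on $C[-1,0]$ are finite and simple. Every fixed nonzero initial function grows a.s.\ at rate $\lambda_1$.
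\end{theorem}

\subsection{Notation and conventions}
Random operators are strongly measurable. We extend $(A_n)$ to a two-sided i.i.d.\ sequence $\omega$, and write $\theta$ for the shift. The \emph{past} is $(A_n)_{n\le0}$ and the \emph{future} is $(A_n)_{n\ge1}$. All $\sigma$-algebras are completed. We put $S_{l,n}=A_n\cdots A_{l+1}$ and $\beta_k=\lambda_1+\dots+\lambda_k$.

Let $\|T\|_{\rm ic}$ be the infimum of the $r$ such that the image of the unit ball under $T$ is covered by finitely many balls of radius $r$. Then $\kappa=\lim n^{-1}\log\|S_n\|_{\rm ic}$. Exponents are repeated according to multiplicity, and $\lambda_k=\kappa$ if fewer than $k$ of them exceed $\kappa$. We call $k$ a \emph{gap index} if $k=0$ or $\lambda_k>\lambda_{k+1}$.

A finite-dimensional normed space is given the Euclidean structure of its John ellipsoid. This changes norms by a factor bounded in terms of the dimension, and it preserves measurability.

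Multiplication is separately continuous in the strong topology. Hence a polynomial vanishes on $\Gamma$ if and only if it vanishes a.s.\ at every $S_n$. If $P$ vanishes on $\Gamma$, so do $T\mapsto P(gT)$ and $T\mapsto P(Tg)$ for $g\in\Gamma$. It follows that $Z$ is a semigroup.

\subsection{An overview of the proof}
The classical proofs take limits of $S_n/\|S_n\|$, and use a descending chain condition to show that a stationary measure charges no subspace. Neither compactness nor the chain condition is available here.

We work instead with the finite-dimensional Oseledets space of a multiple exponent. It is isomorphic to a quotient of fast spaces, which depends only on the past, and also to a quotient of slow spaces, which depends only on the future. Ledrappier's invariance principle \cite{L} applies to each quotient. (Its use in both directions of time is familiar for matrix cocycles \cite{BGV,AV2}.) We then freeze a typical past and a typical future, and insert an independent product $S_n$ between them. The result is that a fixed Schur complement of $S_n$ always sends one fixed measure to another. A version of Furstenberg's lemma turns this into polynomial identities on $\Gamma$, which twisting and proximality exclude.

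\section{Proofs}
\subsection{Reduction to finite-dimensional cocycles and the invariance principle}
\subsubsection{The Oseledets splitting}
We use the multiplicative ergodic theorem in its semi-invertible form.

\begin{theorem}[\cite{GQ}; see also \cite{VR}]\label{thm-met}
For each gap index $k$ there is a measurable splitting $B=F_k(\omega)\oplus V_k(\omega)$ into closed subspaces, with $\dim F_k=k$, such that a.s.
\[
A_1F_k=F_k\circ\theta,\qquad A_1V_k\subset V_k\circ\theta,\qquad
V_k=\{v:\limsup n^{-1}\log\|S_nv\|\le\lambda_{k+1}\}.
\]
If $p<p+d$ are consecutive gap indices, then $F_{p+d}=F_p\oplus E$ and $V_p=E\oplus V_{p+d}$, where $E=F_{p+d}\cap V_p$. Every nonzero $v\in E$ satisfies $n^{-1}\log\|S_nv\|\to\lambda_{p+1}$.
\end{theorem}

Let $\Pi_k$ be the projection on $F_k$ along $V_k$. By uniform boundedness,
\begin{equation}\label{eq-slow}
\limsup n^{-1}\log\|S_n|_{V_k}\|\le\lambda_{k+1}.
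\end{equation}
By the one-sided Oseledets theorem for matrices, which needs only a $\log^+$ moment, the singular values of $S_n|_{F_k}$ have exponential rates $\lambda_1,\dots,\lambda_k$. We norm $k$-vectors by their largest pairing with $k$ functionals of norm one.

\begin{lemma}\label{lem-dom}
Let $k\ge1$ be a gap index. Almost surely, for all $v_1,\dots,v_k$,
\[
\limsup n^{-1}\log\big\|\textstyle\bigwedge_iS_nv_i-\bigwedge_iS_n\Pi_kv_i\big\|<\beta_k .
\]
If the $\Pi_kv_i$ are independent, then $n^{-1}\log\|\bigwedge_iS_n\Pi_kv_i\|\to\beta_k$.
\end{lemma}
\begin{proof}
Split each $v_i$ along $F_k\oplus V_k$ and expand. A term with $r<k$ factors from $F_k$ has rate at most $\beta_r+(k-r)\lambda_{k+1}<\beta_k$. The term with $r=k$ grows like the determinant of $S_n|_{F_k}$.
\end{proof}

The same expansion applies to the powers of one operator $T$, real or complex. Suppose $k$ of its eigenvalues, counted with multiplicity, exceed in modulus the rest of the spectrum. Let $\Delta$ be their product and $R$ their spectral projection. Then
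\begin{equation}\label{eq-power}
\Delta^{-n}D_{v,w}(T^n)\to D_{v,w}(R)\quad\text{for every $k$-minor.}
\end{equation}
If $T\in Z$, then $T^n\in Z$, and so $\Gamma$ is $k$-proximal.

\begin{lemma}\label{lem-past}
$V_k$ is a function of the future, and $F_k$ is a function of the past.
\end{lemma}
\begin{proof}
The first claim is clear. For the second, let $\omega,\omega'$ have the same past and independent futures, and put $T_n=A_0\cdots A_{1-n}$. Fix $\lambda_{k+1}<a<b<\lambda_k$. By stationarity, the following hold with probability tending to one:
\begin{itemize}
\item every unit $u\in F_k(\omega)$ equals $T_nu_n$ for some $u_n$ with $\|u_n\|\le e^{-bn}$;
\item $T_n$ has norm at most $e^{an}$ on $V_k(\theta^{-n}\omega')$;
\item $\|\Pi_k(\theta^{-n}\omega')\|\le n$.
\end{itemize}
Splitting $u_n$ at $\theta^{-n}\omega'$ gives ${\rm dist}(u,F_k(\omega'))\le(n+1)e^{(a-b)n}$. Thus $F_k(\omega)=F_k(\omega')$ a.s.
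\end{proof}

\subsubsection{The theorems of Ledrappier and Furstenberg}
\begin{theorem}[Ledrappier \cite{L}; see also \cite{AV2}]\label{thm-led}
Let $\vartheta$ be an invertible measure preserving map of a Lebesgue probability space. Let $\mathcal B$ be a $\sigma$-algebra with $\vartheta^{-1}\mathcal B\subset\mathcal B$ whose translates generate. Let $M$ be a $\mathcal B$-measurable map into $GL_N(\R)$, with $\log\|M^{\pm1}\|$ integrable and all Lyapunov exponents equal. Then every measurable family of probability measures on the projective space of $\R^N$ satisfying $M(\omega)m_\omega=m_{\vartheta\omega}$ is $\mathcal B$-measurable.
\end{theorem}

Let ${\rm Gr}(j,d)$ be the set of $j$-planes in $\R^d$, embedded in the projective space of $\wedge^j\R^d$. The following is a variant of a lemma of Furstenberg \cite{F}.

\begin{lemma}\label{lem-fur}
Let $1\le j<d$, let $m,m'$ be probability measures on ${\rm Gr}(j,d)$, and put $\mathcal S=\{g\in GL_d(\R):gm=m'\}$. Then one of the following holds.
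\begin{itemize}
\item[(i)] There are a $j$-plane $X$ and $(d-j)$-planes $W_1,\dots,W_q$ such that each $g\in\mathcal S$ has $gX\cap W_i\ne\{0\}$ for some $i$.
\item[(ii)] There are $h,h'\in GL_d(\R)$ such that $h'\mathcal Sh\subset\R\cdot O(d)$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\mathcal S=g_0G$, where $G$ is the stabilizer of $m$. For a $(d-j)$-plane $W$, the condition $X\cap W\ne\{0\}$ is cut out by a hyperplane of $\wedge^j\R^d$. Call these hyperplanes special.

Suppose $m$ charges a special hyperplane. Consider the charged subspaces that lie in some special hyperplane, and keep those of least dimension. Any two of them meet in a null set. Hence finitely many, say $L_1,\dots,L_q$, have the largest mass, and $G$ permutes them. Take a $j$-plane $X$ in $L_1$, and for each $i$ a special hyperplane containing $g_0L_i$. This gives (i).

Suppose $m$ charges no special hyperplane. We claim that the group $\{g\in G:|\det g|=1\}$ is bounded. Otherwise it contains $g_n=k_na_nl_n$, where $k_n\to k$ and $l_n\to l$ are orthogonal, and $a_n$ is diagonal with decreasing entries and $(a_n)_{dd}/(a_n)_{11}\to0$. For $m$-a.e.\ $X$, the coordinate of $lX$ along $e_1\wedge\dots\wedge e_j$ is nonzero. The coordinate of $a_nl_nX$ along $e_{d-j+1}\wedge\dots\wedge e_d$ is then negligible in comparison. So $g_nX$ approaches the special hyperplane orthogonal to $ke_{d-j+1}\wedge\dots\wedge ke_d$. Since $g_nm=m$, this hyperplane has full mass, a contradiction. A bounded linear group preserves an inner product, which gives (ii).
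\end{proof}

\subsubsection{Application to operator products}
Given $u_1,\dots,u_{p+d}\in B$ and $f_1,\dots,f_{p+d}\in B^*$, write the matrix $C(T)=(f_i(Tu_l))_{i,l}$ in blocks of sizes $p$ and $d$. Its Schur complement is
\[
\Sigma(T)=C_{22}-C_{21}C_{11}^{-1}C_{12}.
\]
For $p=0$ we set $\Sigma=C$ and $\det C_{11}=1$.

\begin{proposition}\label{prop-key}
Let $p<p+d$ be consecutive gap indices, and let $1\le j<d$. There are deterministic independent tuples $(u_l)$ and $(f_i)$, and deterministic probability measures $m,m'$ on ${\rm Gr}(j,d)$, with the following property. For every $n\ge1$, a.s., $C_{11}(S_n)$ and $\Sigma(S_n)$ are invertible and
\[
\Sigma(S_n)\,m=m'.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem-past} and measurable selection, we can make two choices. First, choose a past-measurable basis $u_1,\dots,u_{p+d}$ of $F_{p+d}$, whose first $p$ vectors span $F_p$ and whose last $d$ vectors are orthonormal in $F_{p+d}/F_p$. Second, choose a future-measurable basis $f_1,\dots,f_{p+d}$ of the annihilator of $V_{p+d}$, whose first $p$ elements span the annihilator of $V_p$ and whose last $d$ elements are orthonormal coordinates on $V_p/V_{p+d}$.

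Let $M^-$ and $M^+$ be the matrices of the maps induced by $A_1$ on $F_{p+d}/F_p$ and on $V_p/V_{p+d}$. Both quotients are equivariantly isomorphic to $E$. Let $\Phi(\omega)$ be the matrix of $F_{p+d}/F_p\to E\to V_p/V_{p+d}$, so that $M^+\Phi=(\Phi\circ\theta)M^-$.

We check the hypotheses of Theorem \ref{thm-led}. We have $\|M^\pm\|\le\sqrt d\,\|A_1\|$, so the exponents of $M^\pm$ exist. A measurable conjugacy changes the logarithms of singular values by a tight sequence of random variables. Hence these exponents are those of the action on $E$, and all equal $\lambda_{p+1}>-\infty$. By Birkhoff's theorem, $\log|\det M^\pm|$ is integrable, and therefore so is $\log\|(M^\pm)^{-1}\|$. The same properties pass to $\wedge^jM^\pm$.

Since ${\rm Gr}(j,d)$ is compact, the Krylov--Bogolyubov argument gives a measurable family of measures on it with $M^-(\omega)m_\omega=m_{\theta\omega}$. The family $m'_\omega=\Phi(\omega)m_\omega$ is invariant under $M^+$. Now $M^+$ is future-measurable, so Theorem \ref{thm-led} with $\vartheta=\theta$ shows that $m'_\omega$ is a function of the future. The backward cocycle $M^-(\theta^{-1}\omega)^{-1}$ is past-measurable, so the same theorem with $\vartheta=\theta^{-1}$ shows that $m_\omega$ is a function of the past.

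Fix $n$, and form $C(S_n)$ with the vectors $u_l(\omega)$ and the functionals $f_i(\theta^n\omega)$. The block $C_{11}$ is invertible, because $S_nF_p=F_p\circ\theta^n$ is complementary to $V_p\circ\theta^n$. Let $u\in E(\omega)$ have coordinates $(x,y)\in\R^p\times\R^d$. Since $S_nu\in V_p\circ\theta^n$, we have $C_{11}x+C_{12}y=0$. The class of $S_nu$ in $(V_p/V_{p+d})\circ\theta^n$ therefore has coordinates $C_{21}x+C_{22}y=\Sigma(S_n)y$. This shows that
\[
\Sigma(S_n)=\Phi(\theta^n\omega)M^-(\theta^{n-1}\omega)\cdots M^-(\omega).
\]
In particular $\Sigma(S_n)$ is invertible and sends $m_\omega$ to $m'_{\theta^n\omega}$.

The data $(u_l(\omega),m_\omega)$ depend on $(A_i)_{i\le0}$, and the data $(f_i(\theta^n\omega),m'_{\theta^n\omega})$ depend on $(A_i)_{i>n}$. These two sets of data and $S_n$ are independent, and the laws of the data do not depend on $n$. By Fubini's theorem, almost every value of the data works for all $n$.
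\end{proof}

\subsection{Proof of Theorems \ref{thm-1} and \ref{thm-2}}
Let $p<p+d$ be consecutive gap indices, and let $k=p+j$ with $1\le j<d$. For $j$-element subsets $I,J$ of $\{p+1,\dots,p+d\}$, let $N_{IJ}(T)$ be the $k$-minor of $C(T)$ with rows $\{1,\dots,p\}\cup I$ and columns $\{1,\dots,p\}\cup J$. When $C_{11}$ is invertible, Schur's formula gives
\begin{equation}\label{eq-schur}
N(T)=\det C_{11}(T)\cdot\wedge^j\Sigma(T).
\end{equation}

\begin{lemma}\label{lem-conf}
If $\Gamma$ is $k$-twisting, the tuples $(u_l)$ and $(f_i)$ can be chosen so that $N(T)^tN(T)$ is a scalar matrix for every $T\in\Gamma$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem-fur} to the measures of Proposition \ref{prop-key}. Suppose (i) holds. Let $v$ consist of $u_1,\dots,u_p$ and a basis of $X$, written in terms of $u_{p+1},\dots,u_{p+d}$. Let $w^i$ consist of $f_1,\dots,f_p$ and a basis of the annihilator of $W_i$, written in terms of $f_{p+1},\dots,f_{p+d}$. By Schur's formula, $\prod_iD_{v,w^i}(S_n)=0$ a.s.\ for every $n$. This product then vanishes on $\Gamma$, contrary to twisting.

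So (ii) holds. Changing the last $d$ vectors and functionals by $h$ and $h'$, we get $\Sigma(S_n)\in\R\cdot O(d)$ a.s. By \eqref{eq-schur}, $N^tN$ is a.s.\ scalar at every $S_n$. This is a system of polynomial identities, so it holds on $\Gamma$.
\end{proof}

We shall also use Poincar\'e recurrence. If $(u_l(\omega))$ is a measurable basis of $F_k$, then a.s.\ there are times $n_r\to\infty$ with
\begin{equation}\label{eq-rec}
u_l(\theta^{n_r}\omega)\to u_l(\omega)\quad\text{in norm, for all } l.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Let $d$ be the multiplicity of $\lambda_1$. We first show that every nonzero $R\in Z$ has rank at least $d$. Assume $d\ge2$, and use Lemma \ref{lem-conf} with $p=0$ and $j=1$, so that $N=C$. The identities saying that $C^tC$ is scalar are homogeneous, so they hold on $Z$. By twisting, there is $g'\in\Gamma$ with $Rg'u_1\ne0$, and then $g\in\Gamma$ with $f_1(gRg'u_1)\ne0$. Since $gRg'\in Z$, the matrix $C(gRg')$ is a nonzero multiple of an orthogonal matrix. Hence $R$ has rank at least $d$.

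Conversely, fix a typical $\omega$, so that $S_n\in\Gamma$ for all $n$, and take the times \eqref{eq-rec} with $k=d$. Along a subsequence, $S_{n_r}\Pi_d/\|S_{n_r}\Pi_d\|$ converges in norm to a nonzero operator with range in $F_d(\omega)$. By \eqref{eq-slow}, $\|S_n(1-\Pi_d)\|=o(\|S_n\Pi_d\|)$. So the limit lies in the norm closure of $\R\Gamma$, and has rank at most $d$. That closure is contained in $Z$, and both equalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Suppose $\lambda_k>\lambda_{k+1}$. Let $\Delta_n$ be the determinant of $S_n:F_k(\omega)\to F_k(\theta^n\omega)$ in the bases $(u_l)$. Lemma \ref{lem-dom} and \eqref{eq-rec} give
\[
\Delta_{n_r}^{-1}D_{v,w}(S_{n_r})\to D_{v,w}(\Pi_k(\omega))
\]
for all $k$-minors. Thus $\Gamma$ is $k$-proximal, with $\Pi_k(\omega)$ as the operator of rank $k$.

Suppose now that $\lambda_k=\lambda_{k+1}$, and that $\Gamma$ is $k$-proximal with operator $R=\sum_{l\le k}y_l(\cdot)x_l$. Since $\lambda_k>\kappa$, there are consecutive gap indices with $p<k<p+d$. Take $N$ from Lemma \ref{lem-conf}, and let $g,g'\in\Gamma$. The statement that $N(gTg')^tN(gTg')$ is scalar is a system of homogeneous quadratic identities in the $k$-minors of $T$. It holds on $\Gamma$, and hence at $T=R$.

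Since $R$ has rank $k$, the matrix $N(gRg')$ has rank at most one. Its size is $\binom dj\ge2$, so it must be zero. But one of its entries is
\[
\det\big(f_i(gx_l)\big)_{i,l\le k}\cdot\det\big(y_l(g'u_i)\big)_{i,l\le k},
\]
and by twisting this is nonzero for suitable $g,g'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dense}]
A product of $k$-minors is a nonzero homogeneous polynomial, so it does not vanish on $\Gamma$. Thus $\Gamma$ is $k$-twisting. It is $k$-proximal because $Z$ contains operators of rank $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-init}}
Let $d$ be the multiplicity of $\lambda_1$, let $V=V_d$, and put $h(v)=\P(v\in V)$. Vectors outside $V$ grow at rate $\lambda_1$. Also, $v\in V$ if and only if $S_nv\in V\circ\theta^n$. Hence
\begin{equation}\label{eq-mart}
h(S_nv)=\P(v\in V\mid A_1,\dots,A_n)\to{\bf 1}_{v\in V}\quad\text{a.s.}
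\end{equation}
Suppose $v_r\to u$ weakly and $h(v_r)\to1$. Then a.s.\ infinitely many $v_r$ lie in the weakly closed space $V$, so $h(u)=1$. In particular $W=\{h=1\}$ is a closed subspace. It is $\Gamma$-invariant because $h(v)=\E h(A_1v)$. By separability, $W\subset V$ a.s., so $W\ne B$. Thus $W=\{0\}$. Together with \eqref{eq-mart}, this proves (a).

For (b), condition on $(A_i)_{i>n}$. The event $\{S_nv\in V\circ\theta^n\}$ is then the vanishing of $d$ fixed functionals at $S_nv$, so it has conditional probability $0$ or $1$. Thus $\{v\in V\}$ is a tail event, and $h(v)\in\{0,1\}$. Since $v\notin W$, we get $h(v)=0$.

For (c), the law of $F_1$ is stationary by Lemma \ref{lem-past}. Let $\nu$ be any stationary law, and let $\ell\sim\nu$ be independent of $\omega$. The stationary sequence $S_n\ell$ a.s.\ has a subsequence converging to $\ell$. By (a), $\ell\not\subset V$ a.s. So the distance between the lines $S_n\ell$ and $F_1\circ\theta^n$ tends to zero, and their laws coincide. \qed

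\subsection{Proof of Theorem \ref{thm-tri}}
Take independent copies $\epsilon_{m,i}$ ($i\ge0$) of $\epsilon$ and $\delta_m$ of $\delta$. Let $L_n$ have diagonal entries $\delta_m$, and entries $\epsilon_{m,m-1-l}$ in positions $(m,l)$ with $1\le l<m$. Following \cite{GZ}, for $c>0$ we use the Hilbert space $H_c$ with norm $\|x\|_c^2=\sum_{i\ge0}e^{ci}x_i^2$, the right shift $U$, and the operators
\[
A_mx=Ux-\delta_m^{-1}\Big(\sum_{i\ge0}\epsilon_{m,i}x_i\Big)e_0 .
\]
Condition \eqref{eq-mom} holds because $\sum_i\E(\log|\epsilon|-ci/4)^+<\infty$. The operator $S_n-U^n$ has finite rank and $e^{-c/2}U$ is an isometry, so $\kappa=c/2$. We write $\lambda_k(c)$ and $\beta_k(c)$ when the dependence on $c$ matters.

\begin{lemma}\label{lem-dense}
For every $c>0$, the semigroup $\Gamma$ is Zariski dense.
\end{lemma}
\begin{proof}
A nonconstant polynomial can be written as $P\big((w_j(Tv_i))_{j,i\le r}\big)$, where the tuples $v,w$ are independent and $P$ has degree $D\ge1$. We show that for some $n$ it does not vanish a.s.\ at $S_n$. Let $v(l)\in\R^r$ list the $l$-th coordinates of the $v_i$. These vectors span $\R^r$. Write $w(x)=(w_j(x))_j$ and $Y_m=w(S_{m,n}e_0)$ for $1\le m\le n$. The identity $S_n=U^n+\sum_mS_{m,n}(A_m-U)U^{m-1}$, and its analogue for $S_{m,n}$, give
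\begin{align}
\big(w_j(S_nv_i)\big)&=\big(w_j(U^nv_i)\big)-\sum_{m=1}^n\sum_{l\ge0}\delta_m^{-1}\epsilon_{m,m-1+l}\,Y_mv(l)^t,\label{eq-aff}\\
Y_m&=w(e_{n-m})-\sum_{m<m'\le n}\delta_{m'}^{-1}\epsilon_{m',m'-1-m}\,Y_{m'}.\label{eq-Y}
\end{align}
The $Y_m$ depend only on $L_n$. The variables $\epsilon_{m,m-1+l}$ in \eqref{eq-aff} are independent of $L_n$.

Choose $n_0$ such that $w(e_0),\dots,w(e_{n_0-1})$ span $\R^r$, and let $n=n_0+Dr$. By \eqref{eq-Y}, the last $n_0$ vectors $Y_m$ span $\R^r$. Reveal the diagonal of $L_n$, and then its columns from right to left. For $m\le Dr$, the vector $Y_m$ is an affine function of the independent nonconstant entries of column $m$, with coefficients spanning $\R^r$. So it avoids any given proper subspace with positive conditional probability. Therefore, with positive probability, $Y_1,\dots,Y_{Dr}$ split into $D$ consecutive bases of $\R^r$. Condition on such an $L_n$.

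For each of these bases, the matrices $Y_mv(l)^t$ with $Y_m$ in the basis and $l\ge0$ span all $r\times r$ matrices. The polarization of the leading part of $P$ is a nonzero $D$-linear form. So it is nonzero on some matrices $Y_{m_s}v(l_s)^t$, $s=1,\dots,D$, with $Y_{m_s}$ in the $s$-th basis. Freeze all variables except the $D$ variables $\epsilon_{m_s,m_s-1+l_s}$. Our polynomial has degree $D$ in them, and the coefficient of their product is nonzero. If $a\ne b$ lie in the support of $\epsilon$, its mixed difference over $\{a,b\}^D$ is thus nonzero. So it does not vanish a.s.
\end{proof}

Let $\Xi_n:\R^n\to\ell_2$ have columns $S_{l,n}e_0$, $1\le l\le n$. Forward substitution shows that column $l$ of $L_n^{-1}$ is $\delta_l^{-1}S_{l,n}e_0$, read backwards. Since $\max_{l\le n}\big|\log|\delta_l|\big|=o(n)$, the singular values of $\Xi_n$ and $L_n^{-1}$ agree up to factors $e^{o(n)}$.

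We record two further facts. First, \eqref{eq-slow} and the min-max principle bound the rate of the $i$-th singular value of $S_n$ on $H_c$ by $\lambda_i$. With Kingman's theorem, this gives
\begin{equation}\label{eq-king}
\lim n^{-1}\E\log\|\wedge^kS_n\|_c\le\beta_k(c)\quad\text{for all }k.
\end{equation}
Second, let $Q$ be the orthogonal projection in $\ell_2$ onto the span of some independent, finitely supported vectors. The operator $A_m$ adds a rank one matrix to their Gram matrix, and multiplies their $\ell_2$-volume by
\begin{equation}\label{eq-vol}
\big(1+\delta_m^{-2}\|Q\epsilon_m\|_2^2\big)^{1/2}\ge1,\qquad\text{where }\epsilon_m=(\epsilon_{m,i})_{i\ge0}.
\end{equation}

\begin{lemma}\label{lem-sing}
If $\lambda_k(c)>c/2$, then $n^{-1}\log\|\wedge^k\Xi_n\|\to\beta_k(c)$ a.s.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Fix $\eta>0$. Almost surely, for large $n$,
\[
\log\|\wedge^iS_{l,l'}\|_c\le(l'-l)\beta_i+\eta n\qquad(i\le k,\ 0\le l\le l'\le n).
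\]
Indeed, cut time into blocks of a large fixed length, apply \eqref{eq-king} and the strong law to the blocks, and bound the two ends using $\max_{m\le n}\log^+\|A_m\|=o(n)$. The wedge of columns $l_1<\dots<l_k$ of $\Xi_n$ has $\ell_2$ norm at most $\prod_i\|\wedge^iS_{l_i,l_{i+1}}\|_c$, where $l_{k+1}=n$. The exponents are positive, so $\beta_i\le\beta_k$, and this product is at most $e^{n(\beta_k+k\eta)}$. There are at most $n^k$ choices of columns.

\emph{Lower bound.} By Lemma \ref{lem-dense} and Corollary \ref{cor-dense}, $k$ is a gap index. Finitely supported vectors are dense. So for some $n_0$, with positive probability, $e_0,\dots,e_{n_0-1}$ span $H_c$ modulo $V_k$. By ergodicity, this happens at $\theta^t\omega$ for some random $t\ge n_0$. The range of $\Xi_t$ contains these vectors. Hence there are $x_1,\dots,x_k\in\R^t$ with $\Xi_tx_i$ independent modulo $V_k(\theta^t\omega)$. For $n\ge t$, pad the $x_i$ with zeros and put
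\[
\zeta_n=\textstyle\bigwedge_i\Xi_nx_i=\bigwedge_iS_{t,n}\Xi_tx_i.
\]
By Lemma \ref{lem-dom}, $\|\zeta_n\|_c=e^{n\beta_k+o(n)}$, and the direction of $\zeta_n$ approaches $\wedge^kF_k(\theta^n\omega)$.

Choose $\rho>0$ such that, with positive probability, an $H_c$-unit vector of $\wedge^kF_k$ has $\ell_2$ norm larger than $2\rho$. By Birkhoff's theorem, $\|\zeta_n\|_2\ge\rho\|\zeta_n\|_c$ along a sequence of times whose consecutive ratios tend to one. By \eqref{eq-vol}, $\|\zeta_n\|_2$ is nondecreasing. So $\|\zeta_n\|_2\ge e^{n\beta_k-o(n)}$ for all $n$.
\end{proof}

Apply the lemma to $k$ and $k-1$. Whenever $\lambda_k(c)>c/2$, the $k$-th largest singular value of $L_n^{-1}$ has exponential rate $\lambda_k(c)$. This number therefore does not depend on such $c$, and we call it $\gamma_k$.

\begin{lemma}\label{lem-all}
For every $k$ there is $c>0$ with $\lambda_k(c)>c/2$.
\end{lemma}
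\begin{proof}
Let $k$ be the least index for which this fails. Then $\beta_K(c)\le\gamma_1+\dots+\gamma_{k-1}+Kc/2$ for all $K\ge k$ and $c>0$. Set
\[
b_K=\inf_Q\tfrac12\E\log\big(1+\delta_1^{-2}\|Q\epsilon_1\|_2^2\big),
\]
where $Q$ runs over orthogonal projections onto $K$-dimensional spaces of finitely supported vectors. Apply \eqref{eq-vol} to the images of $e_0,\dots,e_{K-1}$, and use \eqref{eq-king}. This gives $b_K\le\beta_K(c)$. Letting $c\to0$, we find that $b_K$ is bounded in $K$. We show that in fact $b_K\to\infty$.

Write $\epsilon_{1,i}-\epsilon_{2,i}=s_it_i$, where $t_i\ge0$ and the $s_i$ are i.i.d.\ symmetric signs independent of $(t_i)$. Fix $\tau>0$ with $a=\P(t_0>\tau)>0$. The sum $\sum_iQ_{ii}{\bf 1}_{t_i>\tau}$ has mean $aK$ and is at most $K$. So it is at least $aK/2$ with probability at least $a/2$.

Given $(t_i)$, the variable $\|Q(\epsilon_1-\epsilon_2)\|_2^2$ has mean $\sum_iQ_{ii}t_i^2$. By Khinchin's inequality, its second moment is at most three times the square of this mean. By the Paley--Zygmund inequality, it is at least half its mean with probability at least $1/12$. The triangle inequality now gives
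\[
\P\big(\|Q\epsilon_1\|_2^2\ge\tau^2aK/16\big)\ge a/48,
\]
uniformly in $Q$. As $\delta_1$ is independent of $\epsilon_1$, we conclude that $b_K\to\infty$.
\end{proof}

Thus every $\gamma_k$ is defined and positive. Taking $c$ with $\lambda_{k+1}(c)>c/2$, we get $\gamma_k>\gamma_{k+1}$ from Lemma \ref{lem-dense} and Corollary \ref{cor-dense}. Finally, the moment assumptions and the Borel--Cantelli lemma give $\|L_n\|=e^{o(n)}$, which proves the claim on the condition number. \qed

\subsection{Proof of Theorem \ref{thm-delay}}
After a shift of time, $A_n=T_{\xi_n}$ acts on $C[0,1]$, where
\[
T_\xi y(t)=y(1)+\xi\int_0^ty(s)\,ds .
\]
These operators are compact, so $\kappa=-\infty$. The support of $\xi_1$ is infinite. Hence a polynomial vanishing on $\Gamma$ vanishes at every product of operators $T_\xi$, even for complex values of $\xi$. In particular $T_\xi\in Z$ for all real $\xi$.

For $\xi\notin\{0,-1/e\}$, the nonzero eigenvalues of $T_\xi$ are the numbers $e^z$, where $z$ runs over the infinitely many roots of $ze^z=\xi$. The eigenfunction is $\psi_z(t)=e^{zt}$, and the left eigenvector is
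\[
\varphi_z(y)=y(1)+z\int_0^1e^{z(1-s)}y(s)\,ds .
\]
The eigenvalues are simple, since $\varphi_z(\psi_z)=(1+z)e^z\ne0$. Two distinct roots with the same real part have the same modulus. They are therefore conjugate, which forces $\xi$ to be real.

\emph{Proximality.} For $\xi>0$ there is one real root, which has the largest real part, and the other roots form conjugate pairs. For $\xi<-1/e$ all roots form conjugate pairs. So for each $k$ there is a real $\xi_0$ such that $T_{\xi_0}$ has $k$ dominant eigenvalues. By \eqref{eq-power}, $\Gamma$ is $k$-proximal.

\emph{Finiteness.} Let $v,w$ be dual bases of the dominant right and left spectral subspaces of $T_{\xi_0}$. Then $D_{v,w}(S_n)$ is a polynomial of degree at most $k$ in each $\xi_i$. At $(\xi_0,\dots,\xi_0)$ it equals $\Delta^n$, with $\Delta\ne0$. The assumption on the density gives a constant $C$ with
\[
\E\log|\xi_1-a|\ge\log|\xi_0-a|-C\quad\text{for all complex }a.
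\]
Factorizing in one variable at a time, we obtain $\E\log|D_{v,w}(S_n)|\ge n(\log|\Delta|-kC)$. If $\lambda_k$ were $-\infty$, then Theorem \ref{thm-met} would give $n^{-1}\log|D_{v,w}(S_n)|\to-\infty$ a.s. This sequence is bounded above by a constant, so its mean would also tend to $-\infty$. Hence $\lambda_k>-\infty$.

\emph{Twisting.} For $\xi$ in the upper half-plane, order the roots $z_1(\xi),z_2(\xi),\dots$ by decreasing real part. They are analytic in $\xi$. By \eqref{eq-power}, $D_{v,w}(T_\xi^n)\ne0$ for large $n$, provided that
\[
\det\big(\varphi_{z_i}(v_j)\big)_{i,j\le k}\ne0\quad\text{and}\quad\det\big(w_j(\psi_{z_i})\big)_{i,j\le k}\ne0 .
\]
It suffices to prove that neither determinant vanishes identically in $\xi$, for then a single $\xi$ serves any finite list of tuples. Each has the form $\det(h_j(z_i))$, where $h_1,\dots,h_k$ are linearly independent entire functions of exponential type. Moreover $h_j(z)=O(1+|e^z|)$ on the four rays $\arg z=\pm\pi/4,\pm3\pi/4$.

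Suppose $\det(h_j(z_i))\equiv0$. The map $z\mapsto ze^z$ is a connected covering of $\mathbb C\setminus\{0,-1/e\}$. Its monodromy around $-1/e$ is a transposition. Its monodromy around $0$ fixes one root and moves all the others in a single infinite cycle; see \cite{W}. The monodromy group is transitive, so the transposition moves that fixed root, and the group contains all finitary permutations. By analytic continuation, the determinant vanishes for any $k$ roots of $ze^z=\xi$.

Hence, for a fixed nonreal $\xi$, some nontrivial combination $h$ of the $h_j$ vanishes at all the roots. The quotient $h(z)/(ze^z-\xi)$ is entire, and it has exponential type by Lindel\"of's theorem. It is bounded on the four rays, and tends to zero along $\arg z=\pi/4$. By the Phragm\'en--Lindel\"of and Liouville theorems, $h=0$. This contradiction proves that $\Gamma$ is $k$-twisting.

Theorem \ref{thm-2} now gives $\lambda_k>\lambda_{k+1}$ for all $k$. Twisting excludes proper nonzero closed invariant subspaces. Since $w(S_nv)$ is a polynomial in variables that have a density, Theorem \ref{thm-init}(b) gives the last assertion. \qed

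\appendix
\section*{Appendix: strong irreducibility is not enough}
We embed Kifer's example of monomial matrices \cite{K} in $\ell_2(\Z;\R^2)$. Let $A_1$ be uniform on the following six operators:
\begin{itemize}
\item the shift $U$ and its inverse;
\item the exchange $\tau$ of the sites $0$ and $1$;
\item the rotation $\rho$ by $\pi/2$ at site $0$, and the matrix $D={\rm diag}(3,1)$ at site $0$, both acting as the identity at the other sites;
\item the operator $C$ of rank two that places $\sum_i2^{-|i|}x_i$ at site $0$ and zero elsewhere.
\end{itemize}

\begin{proposition}
No finite union of proper nonzero closed subspaces is $\Gamma$-invariant, and $\Gamma$ contains an operator with a simple dominant eigenvalue. Nevertheless $\lambda_1=\lambda_2>\kappa=-\infty$.
\end{proposition}
\begin{proof}
The nonzero eigenvalues of $DC$ are $3$ and $1$, both simple.

Let $W_1\cup\dots\cup W_q$ be an invariant union of nonzero closed subspaces, none contained in another. The group generated by $U,\tau,\rho$ lies in $\Gamma$ and permutes the $W_i$. The kernel of this action is normal of finite index. So it contains the infinite simple group of even finitary permutations of the sites. That group is doubly transitive, so an operator on $\ell_2(\Z)$ commuting with it is scalar. Hence $W_1=\ell_2(\Z)\otimes L$ for some subspace $L\subset\R^2$. The kernel also contains $\rho g\rho^{-1}g^{-1}$, where $g$ is an even permutation moving $0$. This element acts at site $0$ as $\rho$. Thus $L=\R^2$, and $W_1$ is the whole space.

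Since $C$ occurs a.s., $\kappa=-\infty$. From one occurrence of $C$ to the next, the plane at site $0$ is mapped to itself by $2^{-|i|}$ times a word in $\rho$ and $D$. Here $|i|$ is at most the elapsed time. These $2\times2$ matrices are i.i.d., and each is diagonal or antidiagonal, both cases having positive probability. The logarithms of their nonzero entries are integrable. The two coordinate axes therefore stay orthogonal, and each follows the same irreducible two-state Markov chain. By the law of large numbers they grow at the same finite rate, so $\lambda_1=\lambda_2>-\infty$.
\end{proof}

\end{document}
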